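\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{core}{Corollary E}
\newtheorem*{etheorem}{Theorem}
\newtheorem*{eproblem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\arr{\rightarrowtail}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{An induced Ramsey theorem for a countable graph and an arbitrary one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
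Given a countable graph $H$ and an arbitrary graph $K$, we find in $\zfc$ a graph $G$ such that every blue--red colouring of the edges of $G$ yields an induced blue copy of $K$ or an induced red copy of $H$. The copies can be required to respect given well-orderings. In 1975 Erd\H{o}s, Hajnal and P\'osa obtained such a $G$ for two countable graphs without orderings. In 1988 Hajnal and Komj\'ath showed that it may fail to exist for two graphs of size $\aleph_1$, so the countability of $H$ cannot simply be dropped. It follows from our result that every graph on a countable ordinal has an ordered induced Ramsey graph for any finite number of colours. The proof lets the ideal vary, as in Inamdar's proof of Galvin's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Our main result is this.

\begin{thma}
Let $K$ be a graph on an ordinal and let $H$ be a graph on a countable ordinal. Then there is a graph $G$ on an ordinal with the following property. Whenever the edges of $G$ are coloured blue and red, there is an increasing map which takes $K$ isomorphically onto an induced subgraph with all edges blue, or one which takes $H$ isomorphically onto an induced subgraph with all edges red.

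If $\theta$ is infinite and $|K|\leq\theta$, then $G$ can be taken to have $2^{2^\theta}$ vertices.
\end{thma}

We abbreviate the property of $G$ as $G\arr(K,H)$. Theorem~A is the principal instance of Theorem~D, which is stated in Section~\ref{subsectiongeneral}. Iterating it gives a symmetric statement.

\begin{corb}
Let $H$ be a graph on a countable ordinal and let $r$ be a positive integer. There is a graph $G$ on an ordinal such that for every colouring of its edges with $r$ colours, some increasing map takes $H$ isomorphically onto a monochromatic induced subgraph of $G$.
\end{corb}
\begin{proof}
Put $G_1:=H$ and choose $G_{i+1}\arr(G_i,H)$. By induction $G_i$ works for $i$ colours: given $i+1$ colours, call the last one red and all the others blue.
\end{proof}

Here is the background. For complete graphs the word `induced' adds nothing, and one is in the ordinary partition calculus. There the Erd\H{o}s--Dushnik--Miller theorem \cite{DM} plays off a large blue clique against a countable red one, and Erd\H{o}s and Rado \cite{ER} showed that on a large enough cardinal the red clique can have any prescribed order type. Theorem~A is an induced version of these results.

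That any two finite graphs have an induced Ramsey graph was shown independently by Deuber \cite{Deuber}, by R\"odl \cite{Rodl}, and by Erd\H{o}s, Hajnal and P\'osa. The last three authors also began the study of infinite graphs. In the next four theorems no orderings are involved.

\begin{etheorem}[Erd\H{o}s, Hajnal and P\'osa, \cite{EHP}]
For all countable graphs $K$ and $H$ there is a graph $G$ such that every blue--red colouring of its edges has an induced blue copy of $K$ or an induced red copy of $H$.
\end{etheorem}

This left the problem of which infinite graphs $K$ and $H$ admit such a $G$. The unrestricted statement turned out to be independent.

\begin{etheorem}[Hajnal and Komj\'ath, \cite{HK}]
It is consistent that there is a graph $H$ of size $\aleph_1$ such that the edges of every graph can be coloured with two colours so that no induced copy of $H$ is monochromatic.\footnote{Adding one Cohen real suffices. See \cite{Geschke} for an account of a proof due to Shelah.}
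\end{etheorem}

\begin{etheorem}[Shelah, \cite{Sh289}]
It is consistent that for every graph $H$ and cardinal $\mu$ there is a graph $G$ such that every colouring of the edges of $G$ with $\mu$ colours has a monochromatic induced copy of $H$.
\end{etheorem}

So $\zfc$ theorems must put some restriction on the graphs. For finite graphs any number of colours is allowed.

\begin{etheorem}[Hajnal, \cite{Haj91}]
For every finite graph $F$ and cardinal $\mu$ there is a graph $G$ such that every colouring of the edges of $G$ with $\mu$ colours has a monochromatic induced copy of $F$.
\end{etheorem}

With two colours, the following cases lie between the theorem of Erd\H{o}s, Hajnal and P\'osa and the counterexample of Hajnal and Komj\'ath.

\begin{eproblem}
Does $\zfc$ provide an induced Ramsey graph for $K$ and $H$ when only $H$ is countable? Does it provide one when the copies have to respect well-orderings of countable type?
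\end{eproblem}

Theorem~A answers both questions positively.\footnote{We know of no earlier proof of either answer. Hajnal studied relations of this kind further in \cite{Haj93}, which we have not been able to consult; the reader should bear this in mind, especially for the statement without orderings.} The Hajnal--Komj\'ath graph can be placed on $\omega_1$. So neither Theorem~A nor Corollary~B can be extended in $\zfc$ to all graphs $H$ on the first uncountable ordinal.

We do not settle the other gap in the list above, which is whether Hajnal's theorem holds in $\zfc$ for countable graphs and $\aleph_0$ colours; see Reiher's survey \cite[Question~4.15]{Reiher}. For infinitely many colours we obtain only the following.

\begin{corc}
Let $H$ be a countable graph, $F$ a finite graph, $\mu$ an infinite cardinal and $r<\omega$. There is a graph $G$ such that every colouring of its edges with $\mu$ colours has an induced copy of $H$ in one of the first $r$ colours, or an induced copy of $F$ in one of the remaining colours.
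\end{corc}
\begin{proof}
Let $G_0$ be Hajnal's graph for $F$ and $\mu$. Well-order $G_0$ and $H$, and choose $G_{i+1}\arr(G_i,H)$ for $i<r$. If the first alternative fails for a colouring of $G_r$, then removing the first $r$ colours one at a time gives an induced copy of $G_0$ on which none of them occurs.
\end{proof}

\subsection{A larger class of red graphs}\label{subsectiongeneral}
The proof uses the countability of $H$ only to arrange that finitely many obligations are pending at any moment. The next definition isolates this.

\begin{definition}\label{defnschedule}
Let $H$ be a graph on an ordinal $\gamma$. A pair $(\delta,\eta)$ with $\delta\leq\eta<\gamma$ is \emph{critical} if $\delta$ is a nonzero limit ordinal and the neighbours of $\eta$ below $\delta$ are cofinal in $\delta$.

A \emph{schedule} for $H$ is a set $\Sigma$ of triples $(s,t,\eta)$, with $s<t\leq\eta<\gamma$, such that:
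\begin{enumerate}
\item for every $\xi<\gamma$, only finitely many $(s,t,\eta)\in\Sigma$ satisfy $s\leq\xi<t$;
\item for every critical pair $(\delta,\eta')$ there is $(s,t,\eta)\in\Sigma$ such that $s<\delta\leq t$, and $\eta$ and $\eta'$ have the same neighbours below $\delta$.
\end{enumerate}
\end{definition}

\begin{thmd}
For every infinite cardinal $\theta$ there is a graph $G$ on the cardinal $2^{2^\theta}$ such that $G\arr(K,H)$ whenever $K$ and $H$ are graphs on ordinals below $\theta^+$ and $H$ has a schedule.
\end{thmd}

\begin{proof}[Proof of Theorem~A]
We show that every graph $H$ on a countable ordinal $\gamma$ has a schedule. If $\gamma$ is finite, there are no critical pairs. Otherwise let $\gamma=\{\xi_m\mid m<\omega\}$, and list the critical pairs as $(\delta_n,\eta_n)$, where $n$ runs over an initial segment of $\omega$. Since $\delta_n$ is a limit, we may pick $s_n<\delta_n$ greater than every member of $\delta_n\cap\{\xi_m\mid m\leq n\}$. Then $s_n\leq\xi_m<\delta_n$ implies $n<m$. So the triples $(s_n,\delta_n,\eta_n)$ form a schedule.
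\end{proof}

Many uncountable graphs have schedules too. For the complete graph on $\eta+1$, with $\eta>0$, the single triple $(0,\eta,\eta)$ is one. Next, recall from \cite{EH} that a graph has \emph{countable colouring number} if its vertices can be well-ordered so that each has finitely many earlier neighbours. Forests are examples. With such an ordering there are no critical pairs, so the empty set is a schedule. The induction used for Corollary~B then gives:

\begin{core}
Let $H$ be a graph of countable colouring number, of any cardinality, and let $r$ be a positive integer. There is a graph $G$ such that every colouring of its edges with $r$ colours has a monochromatic induced copy of $H$.
\end{core}

\subsection{Structure of the paper}
Section~\ref{sectionnotation} fixes notation. Section~\ref{sectionideals} constructs the graph $G$ and a class of ideals on it; no colouring is involved yet. In Section~\ref{sectionstart} we fix a colouring and say what it means for one of these ideals to be decisive for it.

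Theorem~D then follows from two results. Theorem~\ref{redconstruction}, in Section~\ref{sectionred}, builds a red copy of $H$ from a decisive ideal. Lemma~\ref{mainlemma}, in Section~\ref{sectionmainlemma}, produces a decisive ideal when there is no blue copy of $K$.

\subsection{Discussion of the proof}
The idea of letting the ideal vary is taken from Inamdar's proof of Galvin's conjecture \cite{Inamdar}, which in turn builds on Shelah's \cite{Sh881}. Inamdar does not fix his ideal in advance. He considers finite attempts at a construction, called creatures, each carrying a set of points which are still available. He then finds a creature and a proper ideal which contains the available set of every immediate extension of that creature. A Galvin--Hajnal rank is used to choose the creature and to see that the ideal is proper.

Our main lemma resembles this scheme, with attempts at a blue copy of $K$ as creatures, but there are two differences. First, our creatures are transfinite, so we do not use the rank. Properness comes instead from a covering argument, like the one in \cite[Lemma~1.1]{Sh761}. Second, for Inamdar the ideal leads to a contradiction, whereas for us it is the object sought. The fact that the blue attempt cannot be continued says that red edges are plentiful with respect to this ideal. This is a form of the saturation used by Raghavan and Todor\v{c}evi\'c \cite{RT} and by Inamdar. The alternative between such plenty and a large rectangle without red edges is already present in \cite{EHP}.

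The remaining difficulty is at limit stages of the red construction. There many future vertices, with different adjacencies to the past, must all keep a positive set of candidates. For a clique one uses a single point outside a sufficiently closed elementary submodel, as in the proof of the Erd\H{o}s--Rado theorem in \cite{BHT}. We use a whole family of such points, chosen so that any finitely many of them behave independently. This is possible because our ideal is saturated in both orders of the quantifiers (Lemma~\ref{saturation}). The schedule ensures that only finitely many of the points matter at a time.

\section{Notation and preliminaries}\label{sectionnotation}
Graphs are simple and undirected. If $H$ is a graph and $\xi\neq\eta$ are vertices, we put $H(\xi,\eta):=1$ if they are adjacent and $H(\xi,\eta):=0$ if not.

Ideals are proper unless we say otherwise. For an ideal $\mathcal J$ on a set $V$, we write $\mathcal J^+$ for the collection of subsets of $V$ not in $\mathcal J$, and call these \emph{positive}. We write $\mathcal J^*$ for the dual filter. A property holds for \emph{$\mathcal J$-almost every} point if the set where it fails is in $\mathcal J$.

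For the rest of the paper $\theta$ is a fixed infinite cardinal, and
$$\sigma:=2^\theta,\qquad \kappa:=2^\sigma.$$
Thus $\sigma^\theta=\sigma$ and $\kappa^\sigma=\kappa$. By K\"onig's theorem, $\cf(\sigma)>\theta$ and $\cf(\kappa)>\sigma$. In particular, a union of at most $\sigma$ bounded subsets of $\kappa$ is bounded, and every subset of $\kappa$ of size at most $\sigma$ is bounded.

A \emph{pattern} is a partial function from $\kappa$ to $\{0,1\}$ of size at most $\theta$. It is a pattern \emph{over $D$} if its domain is a subset of $D$. When $|D|\leq\sigma$ there are at most $\sigma$ patterns over $D$.

\section{Ideals on a saturated graph}\label{sectionideals}
There are $\kappa$ partial functions from $\kappa$ to $\{0,1\}$ of size at most $\sigma$. List them as $\langle q_v\mid v<\kappa\rangle$, each occurring $\kappa$ times. Define a graph $G$ on $\kappa$ by joining $u<v$ exactly when $u\in\dom(q_v)$ and $q_v(u)=1$. This is the graph of Theorem~D.

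For a partial function $q$ from $\kappa$ to $\{0,1\}$, put
$$[q]:=\{v\in\kappa\setminus\dom(q)\mid G(u,v)=q(u)\text{ for all }u\in\dom(q)\}.$$
If $|q|\leq\sigma$, then $[q]$ is unbounded in $\kappa$, because it contains every $v$ above $\dom(q)$ with $q_v=q$.

\begin{definition}
A \emph{spread} is a family $\mathcal P$ of exactly $\sigma$ patterns with pairwise disjoint domains. We put
$$\mathrm{Miss}(\mathcal P):=\kappa\setminus\bigcup_{p\in\mathcal P}[p].$$
Let $\mathcal I$ consist of the subsets of $\kappa$ which are covered by a bounded set together with at most $\sigma$ sets of the form $\mathrm{Miss}(\mathcal P)$, with $\mathcal P$ a spread.
\end{definition}

\begin{lemma}\label{properideal}
$\mathcal I$ is a $\sigma^+$-complete ideal on $\kappa$.
\end{lemma}
\begin{proof}
Only $\kappa\notin\mathcal I$ needs an argument. Let $\langle\mathcal P_i\mid i<\sigma\rangle$ be spreads. Recursively choose $p_i\in\mathcal P_i$ with domain disjoint from $\bigcup_{j<i}\dom(p_j)$. This is possible since that union has size less than $\sigma$, and so meets the domains of fewer than $\sigma$ members of $\mathcal P_i$. Now $q:=\bigcup_{i<\sigma}p_i$ is a function of size at most $\sigma$. The set $[q]$ is unbounded and is disjoint from every $\mathrm{Miss}(\mathcal P_i)$.
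\end{proof}

Call an ideal on $\kappa$ \emph{admissible} if it is $\sigma^+$-complete and includes $\mathcal I$. The next lemma holds for all admissible ideals. This is what allows us to choose the ideal at the very end.

\begin{lemma}\label{freepatterns}
Let $\mathcal J$ be admissible and let $B\in\mathcal J^+$. There is $E\s\kappa$ with $|E|<\sigma$ such that $B\cap[p]\in\mathcal J^+$ for every pattern $p$ over $\kappa\setminus E$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a maximal family of patterns $p$ with $B\cap[p]\in\mathcal J$ and with pairwise disjoint domains. The empty pattern does not qualify, as $[\emptyset]=\kappa$. If $\mathcal P$ included a spread $\mathcal P'$, we would have
$$B\s\mathrm{Miss}(\mathcal P')\cup\bigcup_{p\in\mathcal P'}(B\cap[p])\in\mathcal J.$$
So $|\mathcal P|<\sigma$, and $E:=\bigcup_{p\in\mathcal P}\dom(p)$ has size less than $\sigma$. By maximality it is as required.
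\end{proof}

\subsection{Rich sets}
Sets of size $\sigma$ belong to every admissible ideal, so we need a separate notion of largeness for them.

\begin{definition}
Let $D\s\kappa$ with $|D|\leq\sigma$. A set $A\s\kappa$ is \emph{$D$-rich} if there is $E\s\kappa$ with $|E|<\sigma$ such that $|A\cap[p]|\geq\sigma$ for every pattern $p$ over $D\setminus E$. We call $E$ an \emph{exceptional set} for $A$.
\end{definition}

Supersets of $D$-rich sets are $D$-rich. Taking $p=\emptyset$ shows that $D$-rich sets have at least $\sigma$ elements.

\begin{lemma}\label{richfacts}
Let $D\s\kappa$ with $|D|\leq\sigma$.
\begin{enumerate}
\item If $\mathcal J$ is admissible, then every member of $\mathcal J^+$ is $D$-rich.
\item If $A$ is $D$-rich with exceptional set $E$, then $A$ has $\sigma$ pairwise disjoint subsets, each of size $\sigma$ and each $D$-rich with exceptional set $E$.
\item If $A$ is $D$-rich with exceptional set $E$ and $p$ is a pattern over $D\setminus E$, then $A\cap[p]$ is $D$-rich.
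\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemma~\ref{freepatterns}. Positive sets are unbounded, so they have more than $\sigma$ elements.

(ii) There are $\sigma$ triples $(i,p,l)$ with $i,l<\sigma$ and $p$ a pattern over $D\setminus E$. Going through them in order type $\sigma$, choose distinct points $a_{i,p,l}\in A\cap[p]$. Let the $i$th subset consist of all the $a_{i,p,l}$.

(iii) The set $E\cup\dom(p)$ is exceptional for $A\cap[p]$. Indeed, if $p'$ is a pattern over $D\setminus(E\cup\dom(p))$, then $p\cup p'$ is a pattern over $D\setminus E$, and $[p\cup p']=[p]\cap[p']$.
\end{proof}

\section{Start of the proof}\label{sectionstart}
From now on the following objects are fixed:
\begin{itemize}
\item a colouring $c$ of the edges of $G$ in blue and red;
\item a graph $K$ on an ordinal $\beta<\theta^+$;
\item a graph $H$ on an ordinal $\gamma<\theta^+$, and a schedule $\Sigma$ for $H$.
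\end{itemize}
For $v<\kappa$ put
\begin{align*}
N^0(v)&:=\{u\in\kappa\setminus\{v\}\mid \{u,v\}\text{ is not an edge of }G\},\\
N^1(v)&:=\{u\in\kappa\setminus\{v\}\mid \{u,v\}\text{ is a red edge of }G\}.
\end{align*}
Blue neighbours belong to neither set. Note that $u\in N^e(v)$ if and only if $v\in N^e(u)$, and that $N^0(u)=[\{(u,0)\}]$.

\begin{definition}\label{defndecisive}
A triple $(\mathcal J,D,S)$ is \emph{decisive} if $\mathcal J$ is an admissible ideal, $D\s\kappa$ has size at most $\sigma$, $S\in\mathcal J^*$, and for every $D$-rich $A\s S$ of size $\sigma$,
$$\{v<\kappa\mid N^1(v)\cap A=\emptyset\}\in\mathcal J.$$
\end{definition}

\begin{lemma}\label{saturation}
Let $(\mathcal J,D,S)$ be decisive.
\begin{enumerate}
\item If $A\s S$ is $D$-rich, then for $\mathcal J$-almost every $y$, both $A\cap N^0(y)$ and $A\cap N^1(y)$ are $D$-rich.
\item If $B\in\mathcal J^+$, then the set
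$$T(B):=\{x\in S\mid N^1(x)\cap B\in\mathcal J\}$$
belongs to $\mathcal J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $E$ be exceptional for $A$, and let $\langle A_i\mid i<\sigma\rangle$ be given by Lemma~\ref{richfacts}(ii). Fix $i<\sigma$ and a pattern $p$ over $D\setminus E$. By Lemma~\ref{richfacts}(iii), the set $A':=A_i\cap[p]$ is $D$-rich, and it has size $\sigma$. By decisiveness, $N^1(y)$ meets $A'$ for almost every $y$. The same is true of $N^0(y)$, because
$$\{y\mid N^0(y)\cap A'=\emptyset\}=\mathrm{Miss}\bigl(\{\{(u,0)\}\mid u\in A'\}\bigr)\in\mathcal I.$$

There are only $\sigma$ pairs $(i,p)$. So for almost every $y$, and both $e<2$, the set $N^e(y)$ meets $A_i\cap[p]$ for all $i$ and $p$. The $A_i$ are disjoint, so for such a $y$ we get $|A\cap N^e(y)\cap[p]|\geq\sigma$ for every pattern $p$ over $D\setminus E$.

(ii) Suppose that $T(B)$ is positive. By Lemma~\ref{richfacts}(i) and (ii), it has a $D$-rich subset $A$ of size $\sigma$. Then
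$$B\s\{y\mid N^1(y)\cap A=\emptyset\}\cup\bigcup_{x\in A}(N^1(x)\cap B).$$
The right-hand side is a union of $\sigma$ members of $\mathcal J$, which contradicts $B\in\mathcal J^+$.
\end{proof}

\section{The red construction}\label{sectionred}

\begin{thm}\label{redconstruction}
If there is a decisive triple, then some increasing map takes $H$ isomorphically onto an induced subgraph of $G$ with all edges red.
\end{thm}
\begin{proof}
Let $(\mathcal J,D,S)$ be decisive. In this proof `rich' means $D$-rich, and `positive' and `almost every' refer to $\mathcal J$. For every $B\in\mathcal J^+$ fix a set $E(B)$ as in Lemma~\ref{freepatterns}. It is bounded, so $E(B)\in\mathcal J$.

Let $\chi$ be a sufficiently large regular cardinal. As $\sigma^\theta=\sigma$, there is $M\prec(H(\chi),\in)$ such that:
\begin{itemize}
\item $|M|=\sigma$ and $\sigma\s M$;
\item every subset of $M$ of size at most $\theta$ belongs to $M$;
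\item $\theta,\sigma,G,c,H,\mathcal J,D,S$ and the function $B\mapsto E(B)$ belong to $M$.
\end{itemize}
Since $\gamma<\theta^+\leq\sigma$, every sequence of members of $M$ of length at most $\gamma$ belongs to $M$. Put
$$\mathcal Q:=\{Q\in M\mid Q\s S\text{ and }Q\in\mathcal J^+\}.$$

\begin{claim}\label{poolclaim}
For every $Q\in\mathcal Q$, the set $Q\cap M$ is rich.
\end{claim}
\begin{proof}
By Lemma~\ref{richfacts}, $Q$ has a rich subset of size $\sigma$. By elementarity it has one which belongs to $M$, and that one is a subset of $M$ because $\sigma\s M$.
\end{proof}

By recursion on $\xi<\gamma$ we choose vertices $x_\xi\in M\cap S$, which will form the copy of $H$. We also choose a \emph{witness} $y_\tau<\kappa$ for every $\tau=(s,t,\eta)\in\Sigma$. It is chosen at stage $s$, just before $x_s$. The witnesses are auxiliary and will not be part of the copy.

Once $\langle x_\zeta\mid\zeta<\xi\rangle$ is known, define for $\xi\leq\eta<\gamma$ the set of candidates for the vertex $\eta$:
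$$C^\xi_\eta:=\{v\in S\mid x_\zeta<v\text{ and }v\in N^{H(\zeta,\eta)}(x_\zeta)\text{ for all }\zeta<\xi\}.$$
The sequence $\langle x_\zeta\mid\zeta<\xi\rangle$ belongs to $M$, so $C^\xi_\eta\in M$. We maintain the following.
\begin{enumerate}
\item (Positivity) $C^\xi_\eta\in\mathcal J^+$ whenever $\xi\leq\eta<\gamma$.
\item (Copying) $x_\xi\in C^\xi_\xi\cap M$.
\item (Edges) $x_\xi\notin T(C^\xi_\eta)$ whenever $\xi<\eta<\gamma$.
\item (Non-edges) $x_\xi\notin E(C^\zeta_\eta)$ whenever $\zeta\leq\xi<\eta<\gamma$.
\item (Genericity) If $\tau=(s,t,\eta)\in\Sigma$, then $y_\tau\in C^s_\eta$, and $y_\tau$ lies in no member of $\mathcal J\cap M$.
\item (Independence) If $Q\in\mathcal Q$, if $F\s\Sigma$ is a finite set of triples whose witnesses have been chosen, and if $e:F\to2$, then the set
$$R(Q,F,e):=Q\cap M\cap\bigcap_{\tau\in F}N^{e(\tau)}(y_\tau)$$
is rich.
\item (Obedience) If $\tau=(s,t,\eta)\in\Sigma$ and $s\leq\xi<t$, then $x_\xi\in N^{H(\xi,\eta)}(y_\tau)$.
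\end{enumerate}
Before any witness is chosen, (vi) is Claim~\ref{poolclaim}. As (vi) speaks of finitely many witnesses at a time, it is preserved at limit stages.

Suppose that all stages before $\xi$ have been completed. Stage $\xi$ has three parts.

\smallskip
$\br$ \underline{Checking positivity.} Fix $\eta$ with $\xi\leq\eta<\gamma$. If $\xi=0$, then $C^\xi_\eta=S$, which is positive.

Suppose that $\xi=\zeta+1$. Up to a bounded set, $C^\xi_\eta$ equals $C^\zeta_\eta\cap N^{H(\zeta,\eta)}(x_\zeta)$. If $H(\zeta,\eta)=1$, this set is positive by (iii), since $x_\zeta\in S$. If $H(\zeta,\eta)=0$, it is positive by (iv), applied to the pattern $\{(x_\zeta,0)\}$.

Suppose that $\xi$ is a nonzero limit and $(\xi,\eta)$ is not critical. Choose $\zeta<\xi$ such that $\eta$ has no neighbour in $[\zeta,\xi)$. By (iv),
$$p:=\{(x_\nu,0)\mid\zeta\leq\nu<\xi\}$$
is a pattern over $\kappa\setminus E(C^\zeta_\eta)$. So $C^\zeta_\eta\cap[p]$ is positive, and it differs from $C^\xi_\eta$ by a bounded set.

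Suppose finally that $(\xi,\eta)$ is critical. Choose $\tau=(s,t,\eta')\in\Sigma$ such that $s<\xi\leq t$, and $\eta'$ has the same neighbours below $\xi$ as $\eta$. Then $C^\xi_\eta=C^\xi_{\eta'}$. We claim that $y_\tau$ belongs to this set. By (v), $y_\tau\in C^s_{\eta'}$. For $s\leq\zeta<\xi$ we have $y_\tau\in N^{H(\zeta,\eta')}(x_\zeta)$ by (vii). We also have $x_\zeta<y_\tau$ by (v), because the ordinal $x_\zeta+1$ is a member of $\mathcal J\cap M$. This proves the claim. Since $C^\xi_\eta\in M$, (v) now gives $C^\xi_\eta\notin\mathcal J$.

\smallskip
$\br$ \underline{Choosing the witnesses.} By Definition~\ref{defnschedule}(i), only finitely many triples in $\Sigma$ have first coordinate $\xi$. We treat them one after another. Let $\tau=(\xi,t,\eta)$ be the next one.

The witnesses chosen so far give at most $\sigma$ sets $R(Q,F,e)$, and each of these is a rich subset of $S$. By Lemma~\ref{saturation}(i) and $\sigma^+$-completeness, almost every $y$ has the property that
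$$R(Q,F,e)\cap N^0(y)\quad\text{and}\quad R(Q,F,e)\cap N^1(y)$$
are rich for all of them. Moreover $\bigcup(\mathcal J\cap M)\in\mathcal J$, as $|M|=\sigma$. We have seen that $C^\xi_\eta$ is positive. So we can pick $y_\tau\in C^\xi_\eta\setminus\bigcup(\mathcal J\cap M)$ with that property. This secures (v) and preserves (vi).

\smallskip
$\br$ \underline{Choosing the vertex.} Put
$$Q:=C^\xi_\xi\setminus\Bigl(\bigcup_{\xi<\eta<\gamma}T(C^\xi_\eta)\ \cup\bigcup_{\zeta\leq\xi<\eta<\gamma}E(C^\zeta_\eta)\Bigr).$$
We have removed at most $\theta$ sets, and all of them are in $\mathcal J$; for the sets $T(C^\xi_\eta)$ this is Lemma~\ref{saturation}(ii). So $Q$ is positive. It is defined from $\langle x_\zeta\mid\zeta<\xi\rangle$ and other members of $M$. Hence $Q\in\mathcal Q$.

Let $F$ be the set of $\tau=(s,t,\eta)\in\Sigma$ with $s\leq\xi<t$, and for such $\tau$ let $e(\tau):=H(\xi,\eta)$. The set $F$ is finite, and all of its witnesses have been chosen. By (vi), $R(Q,F,e)$ is rich, and in particular it is not empty. Let $x_\xi$ be any of its elements. Then (ii), (iii), (iv) and (vii) hold at $\xi$.

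\smallskip
This finishes the recursion. Let $\zeta<\eta<\gamma$. By (ii), $x_\zeta<x_\eta$ and $x_\eta\in N^{H(\zeta,\eta)}(x_\zeta)$. So $\{x_\zeta,x_\eta\}$ is a red edge if $\zeta$ and $\eta$ are adjacent in $H$, and is not an edge otherwise.
\end{proof}

\section{The main lemma}\label{sectionmainlemma}
It remains to find a decisive triple. Recall that $K$ is a graph on $\beta<\theta^+$.

\begin{lemma}\label{mainlemma}
Suppose that no increasing map takes $K$ isomorphically onto an induced subgraph of $G$ with all edges blue. Then there is a decisive triple.
\end{lemma}
\begin{proof}
For a sequence $\mathfrak p=\langle A_\xi\mid\xi<\ell\rangle$ of subsets of $\kappa$, put
$$D(\mathfrak p):=\bigcup_{\xi<\ell}A_\xi,\qquad Z(\mathfrak p):=\{v<\kappa\mid D(\mathfrak p)\s v\text{ and }N^1(v)\cap D(\mathfrak p)=\emptyset\}.$$
Following the terminology of \cite{Inamdar}, call $\mathfrak p$ a \emph{creature} if $\ell<\theta^+$ and for every $\xi<\ell$:
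\begin{itemize}
\item $A_\xi\s Z(\mathfrak p\restriction\xi)$ and $|A_\xi|=\sigma$;
\item $A_\xi$ is $D(\mathfrak p\restriction\xi)$-rich.
\end{itemize}
Thus the sets in a creature lie one above another, and no red edge joins two of them. Note that $|D(\mathfrak p)|\leq\sigma$, and that initial segments of creatures are creatures. The empty sequence is a creature, with $Z(\langle\rangle)=\kappa$.

\begin{claim}\label{shortcreatures}
Every creature has length less than $\beta$.
\end{claim}
\begin{proof}
Otherwise there is a creature $\mathfrak p=\langle A_\xi\mid\xi<\beta\rangle$. For $\xi<\beta$ let $E_\xi$ be an exceptional set witnessing that $A_\xi$ is $D(\mathfrak p\restriction\xi)$-rich. Since $|\beta|\leq\theta<\cf(\sigma)$, the set $E:=\bigcup_{\xi<\beta}E_\xi$ has size less than $\sigma$.

We choose $x_\xi\in A_\xi\setminus E$ by recursion. At stage $\xi$,
$$p:=\{(x_\zeta,K(\zeta,\xi))\mid\zeta<\xi\}$$
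is a pattern over $D(\mathfrak p\restriction\xi)\setminus E_\xi$. So $|A_\xi\cap[p]|=\sigma$, and we may take $x_\xi\in(A_\xi\cap[p])\setminus E$.

The map $\xi\mapsto x_\xi$ is increasing and takes $K$ isomorphically onto an induced subgraph of $G$. That subgraph has no red edge, contrary to the hypothesis of the lemma.
\end{proof}

An \emph{immediate extension} of a creature $\mathfrak p$ is a creature of the form $\mathfrak p{}^\smallfrown\langle A\rangle$. Let $\mathbf I[\mathfrak p]$ be the collection of all $X\s\kappa$ such that
$$X\cap Z(\mathfrak p)\s Y\cup\bigcup_{\mathfrak q\in\mathcal C}Z(\mathfrak q)$$
for some $Y\in\mathcal I$ and some set $\mathcal C$ of at most $\sigma$ immediate extensions of $\mathfrak p$. This collection is closed under subsets and under unions of $\sigma$ sets. It includes $\mathcal I$. It contains $\kappa\setminus Z(\mathfrak p)$, and it contains $Z(\mathfrak q)$ for every immediate extension $\mathfrak q$ of $\mathfrak p$. It may, however, fail to be proper.

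\begin{claim}\label{properclaim}
There is a creature $\mathfrak p$ with $\kappa\notin\mathbf I[\mathfrak p]$.
\end{claim}
\begin{proof}
Suppose not. For every creature $\mathfrak p$, fix $Y_{\mathfrak p}\in\mathcal I$ and a set $\mathcal C_{\mathfrak p}$ of at most $\sigma$ immediate extensions of $\mathfrak p$, such that
\begin{equation}\label{cover}
Z(\mathfrak p)\s Y_{\mathfrak p}\cup\bigcup_{\mathfrak q\in\mathcal C_{\mathfrak p}}Z(\mathfrak q).
\end{equation}
Let $\mathcal T$ be the set of creatures $\mathfrak p$ such that $\mathfrak p\restriction(\xi+1)\in\mathcal C_{\mathfrak p\restriction\xi}$ for every $\xi$ below the length of $\mathfrak p$. Index each $\mathcal C_{\mathfrak p}$ by ordinals below $\sigma$. By Claim~\ref{shortcreatures}, a member of $\mathcal T$ is then determined by a sequence of such ordinals of length less than $\beta$. So $|\mathcal T|\leq\theta\cdot\sigma^\theta=\sigma$. By Lemma~\ref{properideal} there is
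$$v\in\kappa\setminus\bigcup_{\mathfrak p\in\mathcal T}Y_{\mathfrak p}.$$

We build an increasing chain $\langle\mathfrak p_\xi\mid\xi\leq\beta\rangle$ in $\mathcal T$ such that $\mathfrak p_\xi$ has length $\xi$ and $v\in Z(\mathfrak p_\xi)$. Start with the empty creature. Given $\mathfrak p_\xi$, we have $v\notin Y_{\mathfrak p_\xi}$, so \eqref{cover} provides $\mathfrak p_{\xi+1}\in\mathcal C_{\mathfrak p_\xi}$ with $v\in Z(\mathfrak p_{\xi+1})$. At a limit $\xi$ take the union of the chain so far. It is a creature in $\mathcal T$, and $Z(\mathfrak p_\xi)=\bigcap_{\zeta<\xi}Z(\mathfrak p_\zeta)$ contains $v$. The creature $\mathfrak p_\beta$ contradicts Claim~\ref{shortcreatures}.
\end{proof}

Take $\mathfrak p$ as in Claim~\ref{properclaim}, and put
$$\mathcal J:=\mathbf I[\mathfrak p],\qquad D:=D(\mathfrak p),\qquad S:=Z(\mathfrak p).$$
Then $\mathcal J$ is admissible and $S\in\mathcal J^*$. Let $A\s S$ be $D$-rich and of size $\sigma$. Then $\mathfrak q:=\mathfrak p{}^\smallfrown\langle A\rangle$ is an immediate extension of $\mathfrak p$, and
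$$\{v<\kappa\mid N^1(v)\cap A=\emptyset\}\s(\kappa\setminus S)\cup(\sup(A)+1)\cup Z(\mathfrak q).$$
All three sets on the right belong to $\mathcal J$. So $(\mathcal J,D,S)$ is decisive.
\end{proof}

Theorem~D now follows.

\begin{corollary}
The graph $G$ on $\kappa=2^{2^\theta}$ defined in Section~\ref{sectionideals} satisfies $G\arr(K,H)$ whenever $K$ and $H$ are graphs on ordinals below $\theta^+$ and $H$ has a schedule.
\end{corollary}
\begin{proof}
If a colouring has no increasing induced blue copy of $K$, then Lemma~\ref{mainlemma} gives a decisive triple. Theorem~\ref{redconstruction} then gives an increasing induced red copy of $H$.
\end{proof}

\end{document}
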